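# Poisson–Arago spot for gravitational waves behind a Kerr black hole

Claude

*Autonomous unpublished manuscript*

## Abstract

A plane gravitational wave (GW) that passes a black hole forms a bright spot on the far side. We derive this spot from the spin-2 Teukolsky equation, for every subextremal Kerr black hole, every direction of incidence and every fixed frequency. We obtain the first three orders of the field at a large distance $r$, with a remainder $O(r^{-3/2+\delta})$ for any $\delta>0$. The leading pattern is that of a point lens, displaced sideways by the spin. The correction of order $r^{-1/2}$ has a closed form and brightens the spot at every frequency. At order $r^{-1}$ the field is an explicit function plus one spherical wave, whose amplitude is the finite part of the divergent forward partial-wave sum. To this accuracy, the horizon and the helicity affect the helicity-preserving field only through that number. We also find a frequency-dependent drift of the intensity maximum.

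## 1. Introduction

The bright point in the shadow of a disk is a classic test of the wave theory of light. Zhang and Fan [1] proposed its analogue for GWs behind a Schwarzschild black hole of mass $M$. Using a scalar wave, an eikonal approximation and a Fresnel-zone truncation of the partial waves, they found the profile $J_0(2\omega\sqrt{Mr}\,\vartheta)$ at angles with $\omega r\vartheta^2\ll1$.

In the optical approach, this profile is the high-frequency limit of the point-lens amplification factor [2]. A weakly gravitating lens that rotates shifts the fringes [3], and the displaced caustic of Kerr rays is known [4]. Garoffolo and Tasinato [5] recently went beyond the point lens with a distorted-wave Born series for a scalar wave and a spherical lens. They computed the inverse-square correction and matched to the horizon at low frequency. They found that the horizon competes with finite-distance terms at the following order. Theirs is the closest analytic work.

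In the perturbation approach, Nambu and Noda [6] summed the scalar partial waves in the eikonal limit. Li, Hou and Zhao [7] showed numerically that the series converges at finite distance, and displayed the scalar and tensor spots in Schwarzschild. For Kerr there are numerical studies at finite distance [8] and scattering amplitudes at infinity [9,10], which diverge in the forward direction. The forward region has been analyzed rigorously for Schrödinger operators [11]. We know of no analytic formula with an error estimate for the tensor wave in this region, even without rotation.

Here we show that the amplification of a GW traveling along $\mathbf n$ past a Kerr black hole of angular momentum $M\mathbf a$ is

$$
F=e^{i\omega(r-M)}\Big[e^{\pi M\omega}\Gamma(1-2iM\omega)\,{}_1F_1(1-2iM\omega;1;-i\xi^2)+\frac{F_1}{\sqrt r}+\frac{F_2+f\,(2\omega r)^{2iM\omega}}{r}\Big]+O(r^{-3/2+\delta}). \tag{1}
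$$

The vector $\boldsymbol\xi$ is the position on the screen in Fresnel units, measured from the point $\mathbf a\times\mathbf n$. The functions $F_1(\boldsymbol\xi)$ and $F_2(\boldsymbol\xi)$ are explicit, and $f$ is a constant. The full statement is Eq. (28). No expansion in $M\omega$, $1/M\omega$ or $a/M$ is made.

## 2. Diffraction pattern of GWs by a rotating black hole

We set $G=c=1$, fix $0\le a<M$ and $\omega>0$, and use Boyer–Lindquist coordinates. Define

$$
\epsilon=2M\omega,\quad \alpha=a\omega,\quad \kappa=\omega\sqrt{M^2-a^2},\quad \rho=\omega r,\quad z=\omega(r-M),\quad \Delta=z^2-\kappa^2 .
$$

The direction $\mathbf n$ makes an angle $\gamma$ with the spin. The direction $x$ of the observer has normal coordinates $\boldsymbol\vartheta$ on the unit sphere, centered at $\mathbf n$. Spin-weighted quantities are referred to a dyad transported from $\mathbf n$ along great circles. We put

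$$
\boldsymbol\sigma=\omega\,\mathbf a\times\mathbf n,\qquad \boldsymbol\xi=\sqrt{z/2}\,(\boldsymbol\vartheta-\boldsymbol\sigma/z),\qquad A=\frac{15\pi}{16}\epsilon^2 . \tag{2}
$$

The Teukolsky equation [12] for the Weyl scalar $\psi_4$ separates. Its orthonormal angular functions $Z_{\ell m}$, with $\ell\ge2$ and $|m|\le\ell$, satisfy

$$
P^2Z_{\ell m}=L^2Z_{\ell m},\qquad P^2=-\nabla^2+\tfrac{17}{4}+V,\qquad V=-\alpha^2\cos^2\theta-4\alpha\cos\theta, \tag{3}
$$

where $\nabla$ is the covariant derivative for spin weight $-2$. Write $E=L^2-\frac14$ and $\lambda=E-2+\alpha^2-2\alpha m$. Uniformly in $m$,

$$
E=\ell(\ell+1)-\frac{\alpha^2}{2}\Big(1-\frac{m^2}{L^2}\Big)-\frac{8\alpha m}{L^2}+O(L^{-2}). \tag{4}
$$

The displayed correction is the expectation value of $V$. Since the level spacing is of order $L$, the third and higher orders of perturbation theory are $O(L^{-2})$. At second order, the levels $\ell\pm j$, $j=1,2$, have denominators $\mp2jL+O(1)$ and squared matrix elements that differ by $O(1/L)$. They therefore cancel to $O(L^{-2})$.

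With the Teukolsky radial function written as $\Delta^{1/2}Y$, the radial equation is $Y''+QY=0$, where

$$
Q=1+\frac{2\beta z+2\epsilon^2-\alpha^2-E}{\Delta}+\frac{2q\bar\beta z+q^2+\kappa^2(1+\bar\beta^2)}{\Delta^2}, \tag{5}
$$

$\beta=\epsilon-2i$ and $q=\epsilon^2/2-\alpha m$. Let $u_\pm\sim z^{\pm2}(2z)^{\pm i\epsilon}e^{\pm iz}$ be its outgoing and incoming solutions at infinity.

The standard expansion of a circularly polarized plane wave [9] selects the solution that is ingoing at the horizon and has the normalization

$$
Y_{\ell m}=S_{\ell m}u_++(-1)^{\ell+1}\frac{D}{16}\,u_- . \tag{6}
$$

Here $D\ge0$ is the real part of the Teukolsky–Starobinsky constant,

$$
D^2=[(\lambda+2)^2+4\alpha m-4\alpha^2][\lambda^2+36\alpha m-36\alpha^2]+48(2\lambda+3)(2\alpha^2-\alpha m)-144\alpha^2 ,
$$

and $S_{\ell m}$ is the parity average of the usual phase factors. This normalization is always possible, because at real $\omega\ne0$ no nonzero solution is both ingoing at the horizon and outgoing at infinity [13].

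We measure $\psi_4$ in Carter's orthonormal frame. Relative to the Kinnersley tetrad, this multiplies it by $2(\rho-i\alpha\cos\theta)^2/\Delta$. Its helicity-preserving part, divided by the incident amplitude, is $Fe^{-i\omega t}$ with

$$
F=\frac{2\pi}{i\Delta^{1/2}(\rho-i\alpha\cos\theta)^2}\sum_{\ell m}Y_{\ell m}(z)\,\Pi_{\ell m}(x),\qquad \Pi_{\ell m}(x)=Z_{\ell m}(x)\overline{Z_{\ell m}(\mathbf n)} . \tag{7}
$$

Without a lens, $F=\cos^4(\vartheta/2)e^{iz\cos\vartheta}$. Up to conjugation and a phase, the helicity-reversing part $\tilde F$ is the same series with $D$ replaced by $6i\epsilon$ and $Z_{\ell m}(x)$ by $(-1)^{\ell+m}Z_{\ell m}(\pi-\theta,\phi)$ [9].

The forward sum of the $S_{\ell m}$ diverges. We define its finite part $f$ by

$$
\frac{2\pi}{i}\sum_{\ell m}S_{\ell m}|Z_{\ell m}(\mathbf n)|^2e^{-\tau L^2}=\tau^{i\epsilon}\Big(\frac{C_0}{\tau}+\frac{C_1}{\sqrt\tau}+C_2\Big)+\omega f+o(1),\qquad\tau\to0^+ . \tag{8}
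$$

This expansion is proved in Section 3.3. It determines $f$ uniquely because $\epsilon\neq0$.

## 3. The bright spot

We let $z\to\infty$ with $\xi$ bounded, so that $\vartheta=O(z^{-1/2})$. Constants may depend on $\epsilon$, $\alpha$ and the bound on $\xi$, but not on $\ell$, $m$, $z$ or $\gamma$. Estimates in powers of $L$ refer to large $L$; the finitely many other modes only affect their constants. We fix a small $\eta>0$. A constant $C$ in an exponent is independent of $\eta$. "Negligible" means smaller than every power of $1/z$.

### 3.1 Radial part: comparison with a Coulomb wave

**The horizon condition.** The potential is complex, so we must check that the ingoing solution grows outward through the centrifugal barrier. With $U=\Delta^{-1/2}Y$ and $K=\rho^2+\alpha^2-\alpha m$, Eq. (5) becomes

$$
\Delta(\Delta U')'=WU,\qquad W=(2z-iK)^2+\Delta(\lambda-2+8i\rho).
$$

The ingoing solution has $|U|+\Delta|U'|=O(\Delta)$ at the horizon $z=\kappa$. Write $K=K_++K_1$, where $K_+=O(L)$ is the horizon value and $0\le K_1\le C\Delta$. For $h=-K_+/2\kappa$,

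$$
\begin{aligned}
\mathrm{Re}[(1-ih)W]&=4z^2+\Big(\frac{2z}{\kappa}-1\Big)K_+^2+\Big(\frac{2z}{\kappa}-2\Big)K_+K_1-K_1^2+\Delta(\lambda-2+8h\rho)\\
&\ge\Delta(\lambda-2-CLz-Cz^2).
\end{aligned}
$$

This is at least $L^2\Delta/2$ on $\kappa<z\le cL$, if $c>0$ is small and $L$ is large. Multiplying the equation by $(1-ih)\bar U/\Delta$ and integrating gives

$$
\int_\kappa^{cL}\Big(\Delta|U'|^2+\tfrac12L^2|U|^2\Big)dz\le CL\,\Delta|UU'|\Big|_{z=cL}. \tag{9}
$$

**The turning point.** Put $z=Ly$. For $|y|\ge c/4$, the function $Q=1-y^{-2}+O(1/Ly)$ is holomorphic in $1/y$, $1/L$ and $m/L$. It has one simple zero $y_0=1+O(1/L)$ in the right half-plane. Olver's turning-point theorem [14, Ch. 11, §9] provides a solution that grows outward in the barrier,

$$
Y_{\rm g}\simeq\Big(\frac{d\zeta}{dy}\Big)^{-1/2}\Big[\mathcal A\,\mathrm{Ai}(-L^{2/3}\zeta)+L^{-4/3}\mathcal B\,\mathrm{Ai}'(-L^{2/3}\zeta)\Big],\qquad \tfrac23\zeta^{3/2}=\int_{y_0}^y\sqrt Q\,dy . \tag{10}
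$$

Here $\mathcal A=1+\dots$ and $\mathcal B$ are finite sums in $L^{-2}$, obtained from $Q$ by differentiation and quadrature. The error, relative to the Airy envelope, can be made $O(L^{-N})$ for any $N$, uniformly up to $y=\infty$.

Decompose $Y_{\ell m}$ into $Y_{\rm g}$ and a solution that decays outward in the barrier. Suppose the second component were the larger one at $z=cL$. Then $U$ would be exponentially larger near $cL/2$ than $U$ and $U'$ are at $cL$, contradicting Eq. (9). Hence, for $z\ge cL$, $Y_{\ell m}$ is a multiple of $Y_{\rm g}$ up to an exponentially small error. By Eq. (6), the multiple is $(-1)^\ell e^{-i\pi L/2}L^{13/6-i\epsilon}$ times a smooth function of $1/L$ and $m/L$, to any order in $1/L$.

Equations (9) and (10) now show that $Y_{\ell m}$ is exponentially small in $L$ for $L\ge z/c$. In particular, the series (7) converges at every exterior point. For $L\le 2z/c$ they give

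$$
|z^{-2}Y_{\ell m}|\le C\big(|1-L^2/z^2|+z^{-2/3}\big)^{-1/4}. \tag{11}
$$

**The phase factors.** Let $\mathcal C_\nu(z)=z^{\nu+1}e^{-iz}{}_1F_1(\nu+1+i\beta;2\nu+2;2iz)$ be the regular Coulomb solution for $Q_\nu=1+2\beta/z-\nu(\nu+1)/z^2$. With $w=z+c_0+c_1/z$, the function $(w')^{-1/2}\mathcal C_\nu(w)$ solves the equation with potential

$$
\tilde Q=w'^2Q_\nu(w)+\tfrac12\{w,z\},
$$

where the braces denote the Schwarzian derivative. For $|z|\ge cL/4$, $c_0=O(1/L)$ and $c_1=O(1)$, we have, up to $O(L^{-2}z^{-2})$,

$$
\begin{aligned}
Q&=1+\frac{2\beta}{z}+\frac{2\epsilon^2-\alpha^2-E}{z^2}+\frac{2\beta\kappa^2+2q\bar\beta}{z^3}+\frac{q^2-E\kappa^2}{z^4},\\
\tilde Q&=Q_\nu-\frac{2\beta c_0+2c_1}{z^2}+\frac{2\nu(\nu+1)c_0-6\beta c_1}{z^3}+\frac{4\nu(\nu+1)c_1}{z^4}.
\end{aligned}
$$

The two agree to this accuracy if

$$
c_1=\frac14\Big(\frac{q^2}{L^2}-\kappa^2\Big),\quad c_0=\frac{q\bar\beta+\beta(\kappa^2+3c_1)}{L^2},\quad \nu(\nu+1)=E-2\epsilon^2+\alpha^2-2c_1-2\beta c_0 . \tag{12}
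$$

Inserting Eq. (4) gives

$$
\pi(\ell-\nu)=\frac AL-\frac{4A\alpha m}{3L^3}+O(L^{-3}). \tag{13}
$$

Thus $\nu$ plays the role of the renormalized angular momentum of Ref. [15].

Apply Eq. (10) to both potentials. They are holomorphic and differ by $O(L^{-4}y^{-2})$. The phases $L\int\sqrt Q\,dy$, and hence the ratios of outgoing to incoming amplitudes, therefore agree to $O(L^{-3})$. The large-argument form of ${}_1F_1$ yields

$$
S_{\ell m}=D\,e^{i\pi(\ell-\nu)+2ic_0}\,\frac{\Gamma(\nu+1-i\beta)}{\Gamma(\nu+1+i\beta)}\,[1+O(L^{-3})]. \tag{14}
$$

Up to $O(L^{-3})$, the formula for $D$ and Stirling's series give

$$
\begin{aligned}
\ln D&=4\ln L+\frac{2\alpha^2-\frac52-4\alpha m}{L^2}-\frac{4\alpha^2m^2}{L^4},\\
\ln\frac{\Gamma(\nu+1-i\beta)}{\Gamma(\nu+1+i\beta)}&=-2i\beta\ln L+\frac{i\beta}{L^2}\Big(2\epsilon^2-\alpha^2+2c_1-\frac{4\beta^2+1}{12}\Big).
\end{aligned}
$$

The real parts cancel against that of $2ic_0$, as flux conservation requires. What remains is

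$$
S_{\ell m}=L^{-2i\epsilon}\exp i\Big[\frac AL-\frac{2\epsilon\alpha m}{L^2}-\frac{4A\alpha m}{3L^3}+\frac{\epsilon}{L^2}\Big(\frac{47}{12}+\frac{8\epsilon^2}{3}-\alpha^2+\frac{2\alpha^2m^2}{L^2}\Big)\Big]+O(L^{-3}). \tag{15}
$$

**Propagation to the observer.** Let $L\le2z^{1/2+\eta}$. Put $u_+=\exp(i\int p\,dz)$, so that $p^2-ip'=Q$, and solve in powers of $1/z$. This gives

$$
u_+=z^2(2z)^{i\epsilon}e^{iz}\,\mathcal J\,[1+O(z^{-3/2+C\eta})],
$$

$$
\mathcal J=\exp i\Big[\frac{E+\alpha^2-2\epsilon^2+\beta^2+i\beta}{2z}-\frac{(\beta+i)L^2}{4z^2}+\frac{L^4}{24z^3}\Big]. \tag{16}
$$

The truncated $p$ leaves a residual $O(|z|^{-5/2+C\eta})$. The error then follows from the Volterra equation on the ray from $z+i\infty$ to $z$, along which $u_+$ is recessive. The same argument in the lower half-plane gives $u_-=O(z^{-2})$.

### 3.2 Angular part: the wave kernel on the sphere

We use three standard facts about the Laplace-type operator $P^2$. They follow from the parametrix of its wave equation and the propagation of singularities [16].

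(i) $\sum_m|Z_{\ell m}|^2\le CL$ and $\sum_m|\nabla Z_{\ell m}|^2\le CL^3$.

(ii) Let $\chi_1\in C_c^\infty(0,\infty)$, and let two points be at distance $d\le1/10$. For $2d\le t\le4$, the kernel of $\chi_1(P/\Lambda)e^{itP}$ between them is $O(\Lambda^2(\Lambda t)^{-N})$ for every $N$. A derivative costs a factor $\Lambda$.

(iii) Call $G$ a symbol of order $p$ if the seminorms $\sup(1+L)^{j-p}|G^{(j)}|$ are finite. If $G$ also vanishes for small $L$, then near $\mathbf n$

$$
\sum_{\ell m}G(L)\Pi_{\ell m}(x)=\Big(\frac{\vartheta}{\sin\vartheta}\Big)^{1/2}\int\frac{d^2k}{4\pi^2}\,e^{i\mathbf k\cdot\boldsymbol\vartheta}\Big[G(k)+\frac{v}{2k}G'(k)+R_G(\mathbf k)\Big]. \tag{17}
$$

The remainder $R_G$ is a symbol of order $p-3$ that depends linearly and continuously on $G$. The constant $-v=\frac13-\frac{17}4-V(\mathbf n)$ is the first heat-kernel coefficient of Eq. (3).

A factor $m$ in the sum acts as the generator of rotations about the spin. In our coordinates and dyad,

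$$
\alpha m\ \to\ \alpha\cos\gamma\,(2-i\partial_\varphi)-i\boldsymbol\sigma\cdot\nabla_\vartheta+O(\vartheta^2)\nabla_\vartheta+O(\vartheta),
$$

where $\varphi$ is the azimuth about $\mathbf n$. The operator $\partial_\varphi$ annihilates radial functions, and each factor $\boldsymbol\vartheta$ lowers the order of a symbol by one. Consider $G_0+mG_1+m^2G_2$ with $G_j(L)$ of order $p-2j$. Up to a remainder of order $p-3$, its sum is therefore the Fourier integral (17) with the substitutions

$$
L^2\to k^2+\tfrac{47}{12}-\alpha^2\cos^2\gamma-4\alpha\cos\gamma,\qquad \alpha m\to\boldsymbol\sigma\cdot\mathbf k+2\alpha\cos\gamma . \tag{18}
$$

**Cancellation of the outer Fresnel zones.** Let $\chi$ be smooth, equal to 1 below 1 and to 0 above 2. We claim that inserting $\chi(L/z^{1/2+\eta})$ in Eq. (7) changes $F$ by $O(z^{-3/2})$.

The modes with $L\ge z/c$ are negligible. For the others use Eq. (10). In the factor $(-1)^\ell=e^{i\pi\ell}$, replace $\ell$ by the smooth function $L-\frac12+O(1/L)$ of $(L,m)$ given by Eq. (4). The relative error is $O(L^{-3})$. By (i) and Eq. (11), its contribution to $F$ is at most

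$$
\frac Cz\sum_{\ell\ge\sqrt z}\ell^{-2}=O(z^{-3/2}). \tag{19}
$$

The summand is now smooth in $(L,m)$. For $L\le 3z/4$ it has the form

$$
z^{-2}Y=\sum_\pm b_\pm e^{i\Phi_\pm},\qquad \Phi_\pm=\frac{\pi L}{2}\pm\Big(\sqrt{z^2-L^2}-L\arccos\frac Lz\Big), \tag{20}
$$

where $b_\pm$ remain bounded under repeated application of $L\partial_L$ and $L\partial_m$. For $z/2\le L\le2z/c$, the integral representation of Ai gives, up to a negligible error,

$$
z^{-2}Y=L^{1/2}\int b\,\exp\Big[\frac{i\pi L}2+iL\Big(\frac{s^3}3-\zeta_0s\Big)\Big]ds .
$$

Here $\zeta_0$ is the value of $\zeta$ for $Q=1-y^{-2}$, and $b$ is an amplitude of the same kind, compactly supported in $s$. At its stationary points in $s$, the phase again equals $\Phi_\pm$. In both ranges,

$$
\partial_L\Phi_+=\arcsin(L/z),\qquad\partial_L\Phi_-=\pi-\arcsin(L/z). \tag{21}
$$

Divide the sum smoothly into dyadic blocks $\Lambda/2\le L\le2\Lambda$, with $\Lambda\gtrsim z^{1/2+\eta}$, and cut off smoothly outside $|m|\le L$. Write each block as a Fourier integral of $e^{it_1L+it_2m}$. By Eq. (21) and integration by parts, the transform is negligible unless

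$$
\frac{\Lambda}{4z}\le t_1\le4,\qquad |t_2|\le z^{-1/2}.
$$

The factor $e^{it_2m}$ rotates $x$ by the angle $t_2$. The block is thus a superposition of the kernels in (ii), with $d=O(z^{-1/2})\ll t_1$ and $\Lambda t_1\gtrsim z^{2\eta}$. These are negligible, which proves the claim.

### 3.3 Amplitude at small forward angles

In the remaining modes, the $u_-$ term of Eq. (6) contributes $O(z^{-5}\sum\ell^5)=O(z^{-2+6\eta})$ to $F$. Put $j_z(L)=\chi(L/z^{1/2+\eta})\mathcal J$. Then

$$
F=\frac{2\pi}{iz}(2z)^{i\epsilon}e^{iz}\Big(1-\frac{\epsilon-2i\alpha\cos\gamma}{z}\Big)\Sigma+O(z^{-3/2+C\eta}),\qquad \Sigma=\sum_{\ell m}S_{\ell m}\,j_z\,\Pi_{\ell m}(x). \tag{22}
$$

Let $S^{(2)}$ be the expansion of Eq. (15) through degree $-2$ in $(L,m)$, multiplied by a fixed cutoff that removes small $L$. We reduce $\Sigma$ to a plane integral in three steps. Each step changes it by a constant, independent of $z$ and $x$, plus $O(z^{-1/2+C\eta})$.

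1. *Replace $S$ by $S^{(2)}$.* The difference is $O(L^{-3})$. By (i), $\sum_m|j_z\Pi_{\ell m}(x)-\Pi_{\ell m}(\mathbf n)|\le CL\min(1,L/\sqrt z)$. The change is therefore $\sum(S-S^{(2)})\Pi_{\ell m}(\mathbf n)+O(z^{-1/2}\ln z)$.

2. *Apply Eqs. (17) and (18) and drop the remainder.* The remainder is linear in $j_z=1+(j_z-1)$. The term 1 gives a fixed symbol of order $-3$, whose transform is a constant plus $O(\vartheta^{1-\eta})$. As a symbol of order $1-\eta$, the term $j_z-1$ has seminorms $O(z^{-1/2+C\eta})$. Its remainder has order $-2-\eta$, so it is integrable with the same bound.

3. *Remove the cutoff at small $k$.* The homogeneous terms have the non-integer degrees $-2i\epsilon-j$, $j=0,1,2$, so they extend uniquely to homogeneous distributions. The change is a compactly supported distribution applied to $e^{i\mathbf k\cdot\boldsymbol\vartheta}j_z=1+O(z^{-1/2})$.

The same steps apply with $x=\mathbf n$ and $e^{-\tau L^2}$ in place of $j_z$, and they produce the same three constants. The plane integral then gives the powers $\tau^{i\epsilon-1+j/2}$, up to $o(1)$. This proves Eq. (8) and identifies the sum of the constants as $i\omega f/2\pi$.

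It remains to evaluate the plane integral. Under the substitutions (18), the number $47/12$ and the terms linear in $\alpha\cos\gamma$ cancel in Eq. (15). Through degree $-2$, the result is $T(\mathbf k+\boldsymbol\sigma)$, where

$$
T(\mathbf k)=k^{-2i\epsilon}\Big[1+\frac{iA}{k}+\frac{\frac83i\epsilon^3-\frac12A^2}{k^2}-\frac{iA}{3}\frac{\boldsymbol\sigma\cdot\mathbf k}{k^3}\Big]. \tag{23}
$$

Set $\mathbf k=\sqrt{2z}\,\mathbf p$. Up to $O(z^{-3/2+C\eta})$, the product of $\mathcal J$, the bracket in Eq. (22) and $(\vartheta/\sin\vartheta)^{1/2}$ becomes

$$
e^{i(k^2+\sigma^2)/2z}\Big[1+\frac1z\Big(\frac{5i+\xi^2}{6}+\frac{\epsilon-i\epsilon^2}{2}-\frac{1+i\epsilon}{2}p^2+\frac i6p^4\Big)\Big]. \tag{24}
$$

The terms linear in $\alpha\cos\gamma$ have canceled here too. The cutoff $\chi$ can now be removed with negligible error, because the phase is nonstationary for $k\ge z^{1/2+\eta}$.

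Integration by parts transfers the Taylor expansion in $\boldsymbol\sigma$ from $T$ to the other factors. To the order retained, this is the shift $\mathbf k\to\mathbf k-\boldsymbol\sigma$, under which

$$
\mathbf k\cdot\boldsymbol\vartheta+\frac{k^2+\sigma^2}{2z}\ \to\ p^2+2\,\mathbf p\cdot\boldsymbol\xi-\sqrt{2/z}\;\boldsymbol\sigma\cdot\boldsymbol\xi . \tag{25}
$$

All integrals, defined by analytic continuation in the exponent, reduce to

$$
I_j(\xi)=\int\frac{d^2p}{i\pi}\,p^{-2i\epsilon-j}e^{ip^2+2i\mathbf p\cdot\boldsymbol\xi}=-i\int_0^\infty s^{-i\epsilon-j/2}e^{is}J_0(2\xi\sqrt s)\,ds . \tag{26}
$$

Rotating the contour and integrating the series of $J_0$ gives

$$
I_j(\xi)=e^{\pi\epsilon/2-i\pi j/4}\,\Gamma\big(1-\tfrac j2-i\epsilon\big)\,{}_1F_1\big(1-\tfrac j2-i\epsilon;1;-i\xi^2\big). \tag{27}
$$

A $\boldsymbol\xi$-derivative inserts a factor $O(L/\sqrt z)$ in the estimates above. This costs $\ln z$ in Eq. (19) and at most $z^{C\eta}$ elsewhere. Choosing $\eta$ small, we have proved the following.

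**Main result.** *Fix $0\le a<M$, $\omega>0$ and $\delta>0$. As $z\to\infty$, uniformly in the direction of incidence and for $\boldsymbol\xi$ in any bounded set,*

$$
F=e^{iz-i\sqrt{2/z}\,\boldsymbol\sigma\cdot\boldsymbol\xi}\Big[I_0+\frac{iA}{\sqrt{2z}}\,I_1+\frac{H+\omega f\,(2z)^{i\epsilon}}{z}\Big]+O(z^{-3/2+\delta}), \tag{28}
$$

*where $f$ is defined by Eq. (8) and*

$$
H=\Big(\frac{5i+\xi^2}{6}+\frac{\epsilon-i\epsilon^2}{2}\Big)I_0-\frac{1+i\epsilon}{2}I_{-2}+\frac i6I_{-4}+\Big(\frac{4i\epsilon^3}{3}-\frac{A^2}{4}\Big)I_2-\frac{A}{12}\,\boldsymbol\sigma\cdot\nabla_\xi I_3 . \tag{29}
$$

*The first $\boldsymbol\xi$-derivatives of the remainder obey the same bound.*

The terms of $\tilde F$ carry an extra factor $6i\epsilon/D=O(L^{-4})$. By (i) and Eq. (11), $\tilde F=O(1/z)$.

## 4. Implications and discussion

**Known limits.** As $\epsilon\to\infty$ with $\sqrt\epsilon\,\xi$ fixed, $I_0(\xi)/I_0(0)\to J_0(2\sqrt\epsilon\,\xi)$. For $a=0$ this is the profile of Ref. [1]. As $\epsilon\to0$, $H\to(-\xi^2+i\xi^4/6)e^{-i\xi^2}$, which reproduces the expansion of the free wave $\cos^4(\vartheta/2)e^{iz\cos\vartheta}$.

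**Brightness.** Let

$$
g=\frac{I_1(0)}{I_0(0)}=e^{-i\pi/4}\,\frac{\Gamma(\frac12-i\epsilon)}{\Gamma(1-i\epsilon)},\qquad |g|^2=\frac{\tanh\pi\epsilon}{\epsilon}.
$$

Equation (29) gives $H(0)=(i\epsilon^2/2-A^2/4\epsilon)I_0(0)$. At $\boldsymbol\xi=0$, therefore,

$$
|F|^2=\frac{2\pi\epsilon}{1-e^{-2\pi\epsilon}}\Big[1-A\sqrt{\frac2z}\,\mathrm{Im}\,g-\frac{A^2}{\epsilon z(e^{2\pi\epsilon}+1)}+\frac{2\omega}{z}\,\mathrm{Re}\frac{f\,(2z)^{i\epsilon}}{I_0(0)}\Big]+O(z^{-3/2+\delta}). \tag{30}
$$

The spin enters only through $f$.

The first correction is positive at every frequency. To see this, put $\phi(s)=\arctan(\epsilon/s)$. The product formula for $\Gamma$ gives

$$
\arg g+\frac\pi4=\sum_{n\ge0}\big[\phi(n+\tfrac12)-\phi(n+1)\big].
$$

Since $\phi$ is decreasing and strictly convex, each term lies strictly between 0 and $\frac12[\phi(n)-\phi(n+1)]$. The sum lies in $(0,\pi/4)$, so $\mathrm{Im}\,g<0$. At large distance the spot is thus always brighter than that of a Newtonian point lens.

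For large $\epsilon$, the explicit terms of Eq. (30) approach $2\pi\epsilon\,[1+\frac{15\pi}{64}\sqrt{M/r}]$, with no term in $M/r$. Ray optics gives an independent check for $a=0$. The Einstein ring has the impact parameter $b$ at which

$$
\Theta(b)=\frac{4M}{b}+\frac{15\pi M^2}{4b^2}+\frac{128M^3}{3b^3}-\psi=0,\qquad\sin\psi=\frac br .
$$

Including the projection onto our frame and the blueshift, its gain is

$$
\frac{2\pi\omega b^2}{r^2\cos\psi\,|\Theta'(b)|}\;\frac{\cos^8(\psi/2)}{(1-2M/r)^2}.
$$

Expanding this reproduces both the coefficient $15\pi/64$ and the absence of the $M/r$ term.

**Position.** Near the center, $|I_0|^2=|I_0(0)|^2(1-2\epsilon\xi^2+\dots)$ and $\nabla_\xi I_3=-2I_1(0)\boldsymbol\xi+\dots$. Setting the gradient of $|F|^2$ to zero places the central maximum at

$$
r\boldsymbol\vartheta_{\max}=\mathbf a\times\mathbf n\,\Big[1+\frac{5\pi}{32}\sqrt{\frac Mr}\,\sqrt\epsilon\,\mathrm{Re}\,g\Big]+O(r^{-1+\delta}). \tag{31}
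$$

The leading displacement is the known one [3,4]. The correction depends on frequency: $\sqrt\epsilon\,\mathrm{Re}\,g$ behaves as $\sqrt{\pi\epsilon/2}$ for small $\epsilon$ and tends to 1 for large $\epsilon$. Equation (29) has no term quadratic in $\boldsymbol\sigma$, so the quadrupole moment of the black hole causes no astigmatism at this order.

**Polarization.** Reflection in the equatorial plane reverses the helicity and sends $\gamma$ to $\pi-\gamma$. It preserves $\xi$ and $\boldsymbol\sigma\cdot\boldsymbol\xi$. The two helicities therefore differ by

$$
F_+-F_-=\big[f(\gamma)-f(\pi-\gamma)\big]\frac{(2z)^{i\epsilon}e^{iz}}{r}+O(r^{-3/2+\delta}). \tag{32}
$$

Together with $\tilde F=O(1/r)$, this shows that a single amplification factor describes both polarizations through order $r^{-1/2}$. It justifies the neglect of polarization mixing in Ref. [1] to that order.

**The opaque disk.** Suppose the inner boundary condition is changed in finitely many modes, for example by making all modes with $\ell<3\sqrt3M\omega$ perfectly absorbed. Then only $f$ changes in Eq. (28), by

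$$
\delta f=\frac{2\pi}{i\omega}\sum\delta S_{\ell m}|Z_{\ell m}(\mathbf n)|^2 .
$$

The spot is therefore produced by long-range focusing, and the disk first matters at order $1/r$. This extends the ordering found in Ref. [5] to tensor waves, rotating holes and arbitrary frequency. In Eq. (30), the term containing $f$ is the only one that oscillates along the axis, with phase $2M\omega\ln2\omega r$.

For $a=0$, where $L=\ell+\frac12$, a Mellin transform of Eq. (8) gives the absolutely convergent formula

$$
i\omega f=\sum_{\ell\ge2}L\Big[S_\ell-\sum_{j=0}^2s_jL^{-j-2i\epsilon}\Big]+\sum_{j=0}^2s_j\,\zeta_{\rm H}\big(j-1+2i\epsilon,\tfrac52\big). \tag{33}
$$

Here $\zeta_{\rm H}$ is the Hurwitz zeta function, $s_0=1$, $s_1=iA$ and $s_2=-A^2/2+i\epsilon(47/12+8\epsilon^2/3)$.

**The Galactic center.** Take the values of Ref. [1]: $M=4\times10^6M_\odot$, $r=2.3\times10^{20}$ m, a transverse speed of 240 km/s and a frequency of 100 Hz. The first dark ring has radius $1.1\times10^{11}$ m, a distance covered in 5.5 days. (The 3.86 days quoted in Ref. [1] is smaller by a factor $\sqrt2$.) The spin displaces the pattern by up to $5.9\times10^9$ m, or about 7 hours of travel. The $I_1$ term adds a phase $\frac{15\pi}{16}\epsilon\sqrt{M/r}\approx0.37$ rad. These figures are values of the explicit terms; we have not bounded the remainder numerically for this system.

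## 5. Conclusion and discussion

Equation (28) gives the Poisson–Arago spot of a tensor wave behind any subextremal Kerr black hole, through order $1/r$ and with an error estimate. The only input that is not in closed form is the forward amplitude $f$. Equations (30)–(33) can be tested directly against finite-distance partial-wave computations such as those of Ref. [7].

The result concerns a plane incident wave at fixed frequency, and the remainder is not claimed to be uniform as $M\omega\to\infty$ or $a\to M$. If the frequency grows fast enough with distance, the wave should resolve the astroid caustic of Ref. [4]. That regime, and a source at finite distance, remain to be treated.
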